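# The Baseilhac–Tsuboi reflection equations by transposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baseilhac and Tsuboi constructed diagonal K-operators for the augmented $q$-Onsager algebra, together with their $q$-oscillator limits. We give a short proof that these operators satisfy their reflection equations. The two sides of each equation are transposes of one another, so their difference has zero diagonal. For the equation in $U_q(sl_2)\otimes U_q(sl_2)$, one intertwining relation then forces the whole difference to vanish. For the L-operators, one matrix entry remains, and one calculation covers $U_q(sl_2)$ and all four oscillator limits. No fusion, irreducibility theorem or universal K-matrix is used.

## 1. Introduction

The main result of Baseilhac and Tsuboi [BT, §4] concerns explicit functions $K(x)$ of the Cartan element of $U_q(sl_2)$. These intertwine the augmented $q$-Onsager algebra of [IT, BB] and solve reflection equations and their duals. Four limits of them solve the corresponding equations for the L-operators used to build Baxter Q-operators.

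The strongest of these equations is the *generic* one, in $U_q(sl_2)\otimes U_q(sl_2)$. It is stated in [BT, §4.1.3], where the authors say that they have no proof at the level of the algebra.

**Known proofs.** There are three established routes to the reflection equation when both spins are arbitrary.

* *Fusion.* Reshetikhin, Stokman and Vlaar [RSV] prove it for diagonal K-operators on two Verma modules. They fuse R- and K-matrices, then continue analytically in the spins.
* *Schur's lemma.* Both sides intertwine the same coideal subalgebra. One must prove that a tensor product is irreducible over that subalgebra, and then determine a scalar [DG; RV, §6.2]. This route is proposed in [BT]. For a recent irreducibility argument in higher spin, see [GK].
* *Universal K-matrices.* Appel and Vlaar [AV] construct these for quantum Kac–Moody algebras. Cooper, Vlaar and Weston [CVW] apply the theory to the augmented $q$-Onsager algebra, including Verma and oscillator modules.

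When one space is $\mathbb C^2$, direct calculation is possible. See [T1, §3] for $U_q(sl_2)$ and [VW, §2.4] for one oscillator case. In [BT], the eight oscillator equations come from eight separately renormalized limits.

**What is new.** We replace the machinery above by Lemma 3, whose proof compares one coefficient in a Poincaré–Birkhoff–Witt (PBW) basis. This proves the generic equation directly in the algebra, without modules and using only one generator of the coideal. We also obtain the five L-operator equations, and hence their duals, from one matrix entry. That calculation needs no limit and no relation between $E$ and $F$.

Two ingredients are old. That both sides are intertwiners is the first step of the Schur's lemma argument. The transposition and its effect on L-operators appear in [BT]. Its affine lift, and the invariance of the L-operator equation under it, appear in [T2]. The new point is that these two facts already imply the equation.

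Beyond the definitions and the PBW basis, we use only the standard characterization of the universal R-matrix, stated below. We do not discuss the rational limits or the proposed T- and Q-operators of [BT].

## 2. Statement

Let $q=e^\hbar$ not be a root of unity. Put $\lambda=q-q^{-1}$ and $[z]=(q^z-q^{-z})/\lambda$. Fix $\epsilon_\pm\ne0$ and put $\xi=\epsilon_-/\epsilon_+$.

In the gradation $(s_0,s_1)$ of [BT], with $s=s_0+s_1\neq0$, a spectral parameter enters only through $x_0=x^{s_0}$ and $x_1=x^{s_1}$. We therefore treat spectral parameters as pairs $x=(x_0,x_1)$ and $y=(y_0,y_1)$, multiplied componentwise, with logarithms fixed. Throughout,
$$u=x_0x_1,\qquad v=y_0y_1 .$$

### Algebras

Let $\mathcal A$ be generated by $E$, $F$ and the meromorphic functions of $H$, subject only to
$$\varphi(H)E=E\varphi(H+2),\qquad \varphi(H)F=F\varphi(H-2).$$
Imposing $[E,F]=[H]$ gives $\mathcal U$, which is $U_q(sl_2)$ with functions of $H$ adjoined. The oscillator algebras of [BT], extended in the same way, are also quotients of $\mathcal A$. An identity over $\mathcal A$ thus holds over all of them.

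Let $\mathcal U_2$ be generated by two commuting copies $E_i,F_i,H_i$ $(i=1,2)$ of $\mathcal U$, with the field $\mathcal M$ of meromorphic functions of $(H_1,H_2)$ adjoined. It is an iterated Ore extension of $\mathcal M$, with right PBW basis $F_1^iE_1^jF_2^mE_2^l$.

### R-operators

The quantum loop algebra $U_q(\widehat{sl}_2)$ has the usual generators $e_i,f_i,k_i=q^{h_i}$ $(i=0,1)$, with $k_0k_1=1$. Its coproduct is
$$\Delta e_i=e_i\otimes1+k_i^{-1}\otimes e_i,\qquad \Delta f_i=f_i\otimes k_i+1\otimes f_i,\qquad \Delta k_i=k_i\otimes k_i .$$
Write $\Delta'$ for the opposite coproduct. The evaluation map to $\mathcal U$ is
$$\mathrm{ev}_x:\quad e_0\mapsto x_0F,\quad e_1\mapsto x_1E,\quad f_0\mapsto x_0^{-1}E,\quad f_1\mapsto x_1^{-1}F,\quad k_1\mapsto q^H .$$
For $\beta\in\mathbb Z_{\ge0}^2$, let $U^+_\beta$ and $U^-_\beta$ be the spans of the monomials of multidegree $\beta$ in $(e_0,e_1)$ and in $(f_0,f_1)$, respectively. Put $Q=q^{h_1\otimes h_1/2}$.

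**The universal R-matrix** [Dr; KT; Lu, Theorem 4.1.2]. *There is a unique series*
$$\mathcal R=\Big(\sum_\beta\Theta_\beta\Big)Q,\qquad \Theta_0=1,\quad \Theta_\beta\in U^+_\beta\otimes U^-_\beta, \tag{1}$$
*such that $\mathcal R\,\Delta(w)=\Delta'(w)\,\mathcal R$ for all $w$.*

Put $R(x,y)=(\mathrm{ev}_x\otimes\mathrm{ev}_y)\mathcal R$ and $\bar R(x,y)=(\mathrm{ev}_x\otimes\mathrm{ev}_y)\mathcal R_{21}$.

### L-operators and K-operators

A *type* is a quadruple $(a,b,c,d)\in\mathbb C^4$. For a given type, put
$$A(z)=aq^{H/2}-bzq^{-1-H/2},\qquad B(z)=cq^{-H/2}-dzq^{-1+H/2},$$
$$L(x)=\begin{pmatrix}A(u)&\lambda x_0Fq^{-H/2}\\ \lambda x_1Eq^{H/2}&B(u)\end{pmatrix},\qquad
\bar L(x)=\begin{pmatrix}A(u^{-1})&\lambda x_1^{-1}Fq^{-H/2}\\ \lambda x_0^{-1}Eq^{H/2}&B(u^{-1})\end{pmatrix}.$$
A *K-operator* of this type is a function $K=K(x)$ of $H$ satisfying the intertwining relations
$$KF\,(a\epsilon_+x_0+b\epsilon_-x_1^{-1}q^{1-H})=F\,(d\epsilon_+x_0^{-1}+c\epsilon_-x_1q^{1-H})\,K, \tag{2}$$
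$$KE\,(c\epsilon_-x_1+d\epsilon_+x_0^{-1}q^{1+H})=E\,(b\epsilon_-x_1^{-1}+a\epsilon_+x_0q^{1+H})\,K. \tag{3}$$

The augmented $q$-Onsager algebra is realized, up to rescaling, by the generators $k_0^{-1},k_1^{-1}$ and
$$Z=\epsilon_+e_0+\epsilon_-qf_1k_1^{-1},\qquad \tilde Z=\epsilon_-e_1+\epsilon_+qf_0k_0^{-1}.$$
A K-operator of type $(1,1,1,1)$ is exactly a function of $H$ with $K\,\mathrm{ev}_x(w)=\mathrm{ev}_{1/x}(w)\,K$ for these four generators $w$.

For the explicit solutions only, assume $|q|\ne1$. With $(z;p)_\infty=\prod_{j\ge0}(1-zp^j)$, let
$$P(z)=\begin{cases}(-qz;q^2)_\infty,&|q|<1,\\ (-q^{-1}z;q^{-2})_\infty^{-1},&|q|>1.\end{cases}$$
Define
$$K^+_{b,c}(x)=x_0^H\,\frac{P(b\xi u^{-1}q^{-H})}{P(c\xi uq^{-H})},\qquad
K^-_{a,d}(x)=x_1^{-H}\,\frac{P(d\xi^{-1}u^{-1}q^{H})}{P(a\xi^{-1}uq^{H})},$$
$$K^0(x)=\Big(\frac{x_0}{\xi x_1}\Big)^{H/2}q^{H^2/4}\,P(\xi u^{-1}q^{-H})\,P(\xi^{-1}u^{-1}q^{H}).$$
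The operators of [BT] are the following five cases. Their barred L-operators are our $\bar L$ of the same type.

| Type | Algebra | L-operator in [BT] | K-operator |
|---|---|---|---|
| $(1,1,1,1)$ | $U_q(sl_2)$ | $\mathbf L$ | $K^+_{1,1},\ K^-_{1,1},\ K^0$ |
| $(1,0,1,1)$ | $\mathrm{Osc}_1$ | $\mathbf L^{(1)}$ | $\mathbf K^{(1)}=K^+_{0,1}$ |
| $(1,1,0,1)$ | $\mathrm{Osc}_1$ | $\check{\mathbf L}^{(1)}$ | $\check{\mathbf K}^{(1)}=K^+_{1,0}$ |
| $(1,1,1,0)$ | $\mathrm{Osc}_2$ | $\mathbf L^{(2)}$ | $\mathbf K^{(2)}=K^-_{1,0}$ |
| $(0,1,1,1)$ | $\mathrm{Osc}_2$ | $\check{\mathbf L}^{(2)}$ | $\check{\mathbf K}^{(2)}=K^-_{0,1}$ |

The scalar K-matrix is
$$M(y)=\mathrm{diag}\big(\epsilon_+y_0+\epsilon_-y_1^{-1},\ \epsilon_+y_0^{-1}+\epsilon_-y_1\big).$$

**Theorem.**

**(i)** *Each K-operator in the table satisfies (2) and (3) for its type. Among functions of $H$, it is the unique solution up to a $2$-periodic, hence central, factor. The four oscillator K-operators are renormalized limits of $K^\pm_{1,1}$ on Verma modules.*

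**(ii)** *K-operators of type $(1,1,1,1)$ satisfy the generic reflection equation over $\mathcal U_2$:*
$$R(x^{-1},y^{-1})\,K_1(x)\,\bar R(x,y^{-1})\,K_2(y)=K_2(y)\,R(x^{-1},y)\,K_1(x)\,\bar R(x,y). \tag{4}$$

**(iii)** *A K-operator of any type satisfies, in $\mathrm{Mat}_2(\mathcal A)$,*
$$L(y/x)\,K(x)\,\bar L(xy)\,M(y)=M(y)\,L\big(1/(xy)\big)\,K(x)\,\bar L(x/y). \tag{5}$$

**(iv)** *Put $\gamma=(s_0-s_1)/s$, $p=(q^{1+\gamma},q^{1-\gamma})$, $G=q^{\gamma H}$ and $g=\mathrm{diag}(q^\gamma,q^{-\gamma})$. Define the dual operators by*
$$\bar K(x)=G^{-1}K(px),\qquad \bar M(y)=g^{-1}M(py).$$
*Then $\bar K$ satisfies the dual intertwining relations, which are (2) and (3) with $x_i$ replaced by $qx_i$. In type $(1,1,1,1)$,*
$$R\big(\tfrac1{px},\tfrac1{py}\big)G_1\bar K_1(x)\bar R\big(px,\tfrac1{py}\big)G_2\bar K_2(y)
=G_2\bar K_2(y)R\big(\tfrac1{px},py\big)G_1\bar K_1(x)\bar R(px,py). \tag{6}$$
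*In every type,*
$$L(y/x)\,\bar K(x)\,g^{-1}\bar L(p^2xy)\,g\,\bar M(y)=\bar M(y)\,g\,L\big(\tfrac1{p^2xy}\big)\,g^{-1}\bar K(x)\,\bar L(x/y). \tag{7}$$

**Meaning of (4) and (6).** Since $\mathcal R$ is an infinite sum, these are identities of series in $x^{-1}$. Precisely, we take $y_i\in\mathbb C^\times$ and $x_i\in\mathbb C^\times t^{-1}$, with $t$ a formal variable. All four R-factors then lie in $\mathcal U_2[[t]]$. For $K_1(x)$ we allow any solution that is a Laurent series in $t$. One such solution is $K^0(x)$, because $P$ is holomorphic at $0$. By (i), the other normalizations differ from $K^0$ by a central factor, which occurs once on each side and cancels.

## 3. Transposition

Define an anti-involution $T$ of $\mathcal A$ by
$$E^T=q^{-H-1}F,\qquad F^T=Eq^{H+1},\qquad \varphi(H)^T=\varphi(H).$$
It fixes $EF$ and $FE$, so it descends to $\mathcal U$. On $\mathcal U_2$ it acts in both copies and fixes $\mathcal M$. On matrices we put $(X^T)_{ij}=(X_{ji})^T$. In each case it reverses products and fixes the K-operators.

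**Lemma 1.** *$T$ fixes $F^iE^i\varphi$ and $E^iF^i\varphi$ in $\mathcal A$, and $F_1^iE_1^iF_2^lE_2^l\varphi$ in $\mathcal U_2$, for every function $\varphi$.*

*Proof.* Suppose $w^T=w$ and $w$ commutes with functions of $H$. Then $FwE$ and $EwF$ also commute with such functions, and
$$(FwE)^T=q^{-H-1}FwE\,q^{H+1}=FwE,\qquad (EwF)^T=Eq^{H+1}wq^{-H-1}F=EwF .$$
Now use induction, and the fact that a product of commuting fixed elements is fixed. ∎

**Lemma 2.** *$L(x)^T=\bar L(x^{-1})$ and $R(x,y)^T=\bar R(x^{-1},y^{-1})$.*

*Proof.* The first identity holds because $T$ exchanges $Eq^{H/2}$ and $Fq^{-H/2}$.

For the second, use the standard anti-involution $\iota$ of the loop algebra:
$$\iota(e_i)=q^{-1}k_i^{-1}f_i,\qquad \iota(f_i)=qe_ik_i,\qquad \iota(k_i)=k_i .$$
On generators one sees that $\Delta\iota=(\iota\otimes\iota)\Delta$ and $\mathrm{ev}_x(w)^T=\mathrm{ev}_{1/x}(\iota w)$. So it suffices to show that $\mathcal S=(\iota\otimes\iota)\mathcal R$ equals $\mathcal R_{21}$.

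Applying $\iota\otimes\iota$ to $\mathcal R\Delta=\Delta'\mathcal R$ and flipping the factors gives $\mathcal S_{21}\Delta=\Delta'\mathcal S_{21}$. Also
$$\mathcal S=Q\sum_\beta(\iota\otimes\iota)\Theta_\beta,\qquad (\iota\otimes\iota)\Theta_\beta\in U^-_\beta k_\beta^{-1}\otimes U^+_\beta k_\beta ,$$
where $k_\beta=k_0^{\beta_0}k_1^{\beta_1}$. Moving $Q$ to the right cancels these Cartan factors, since
$$Q(f_i\otimes1)=(f_i\otimes k_i^{-1})Q,\qquad Q(1\otimes e_i)=(k_i\otimes e_i)Q .$$
Thus $\mathcal S_{21}$ has the form (1), and uniqueness gives $\mathcal S_{21}=\mathcal R$. ∎

Consequently, **in both (4) and (5) the right side is the transpose of the left side.**

## 4. The generic equation: proof of (ii)

Give $E_1,F_1,E_2,F_2$ the degrees $(1,0),(-1,0),(0,1),(0,-1)$. Call $D\in\mathcal U_2((t))$ *balanced* if $D=\sum_rD_r$ with $D_r$ of degree $(r,-r)$. By (1), both sides of (4) are balanced.

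**Lemma 3.** *Let $D$ be balanced, with $D^T=-D$. Suppose*
$$D\,(F_1\varphi+F_2\psi)=(F_1\varphi'+F_2\psi')\,D, \tag{8}$$
*where $\varphi,\psi,\varphi',\psi'\in\mathcal M((t))$ and $\varphi\ne0$. Then $D=0$.*

*Proof.* Since $T$ reverses degrees, $D_{-r}=-D_r^T$. By Lemma 1, $D_0^T=D_0$, so $D_0=0$.

Suppose $D\ne0$, and take the least $r>0$ with $D_r\neq0$. Then $D_{r-1}=0$, so the component of (8) of degree $(r-1,-r)$ is
$$D_rF_1\varphi=F_1\varphi'D_r. \tag{9}$$
Write
$$D_r=\sum_{i,l\ge0}F_1^iE_1^{i+r}F_2^{l+r}E_2^l\,\chi_{il},\qquad \chi_{il}\in\mathcal M((t)).$$
Choose $\chi_{il}\ne0$ with $i$ minimal, and put $n=i+r\geq1$. Every monomial on the right of (9) has $F_1$-exponent greater than $i$. On the left, use
$$E^nF=FE^n+[n]\,E^{n-1}[H+n-1].$$
The coefficient of $F_1^iE_1^{n-1}F_2^{l+r}E_2^l$ is then
$$[n]\,[H_1+n-1]\;\chi_{il}(H_1-2,H_2)\;\varphi .$$
This is a product of nonzero elements of the field $\mathcal M((t))$, a contradiction. ∎

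Let $X$ and $Y$ be the left and right sides of (4), and put $D=X-Y$. By Lemma 2, $Y=X^T$, so $D^T=-D$. It remains to verify (8). Set
$$Z_{x,y}=(\mathrm{ev}_x\otimes\mathrm{ev}_y)\Delta Z,\qquad Z'_{x,y}=(\mathrm{ev}_x\otimes\mathrm{ev}_y)\Delta'Z .$$
We have
$$\Delta Z=Z\otimes1+\epsilon_+k_0^{-1}\otimes e_0+\epsilon_-k_1^{-1}\otimes qf_1k_1^{-1}.$$
Relation (2) and the defining property of $\mathcal R$ therefore give
$$K_1(x)Z_{x,y}=Z_{1/x,y}K_1(x),\qquad K_2(y)Z'_{x,y}=Z'_{x,1/y}K_2(y),$$
$$R(x,y)Z_{x,y}=Z'_{x,y}R(x,y),\qquad \bar R(x,y)Z'_{x,y}=Z_{x,y}\bar R(x,y).$$
Move $Z'_{x,y}$ from right to left through the four factors of each side. It changes as follows:
$$X:\quad Z'_{x,y}\to Z'_{x,1/y}\to Z_{x,1/y}\to Z_{1/x,1/y}\to Z'_{1/x,1/y},$$
$$Y:\quad Z'_{x,y}\to Z_{x,y}\to Z_{1/x,y}\to Z'_{1/x,y}\to Z'_{1/x,1/y}.$$
Hence $DZ'_{x,y}=Z'_{1/x,1/y}D$. This has the form (8) with $\varphi\ne0$, because
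$$Z'_{x,y}=F_1\big(\epsilon_+x_0q^{H_2}+\epsilon_-x_1^{-1}q^{1-H_1-H_2}\big)+F_2\big(\epsilon_+y_0+\epsilon_-y_1^{-1}q^{1-H_2}\big).$$
Lemma 3 gives $D=0$. ∎

## 5. All the L-operators: proof of (iii)

Let $X$ and $Y=X^T$ be the two sides of (5). The diagonal entries of $X$ have the form $\varphi+FE\psi$ or $\varphi+EF\psi$, with $\varphi,\psi$ functions of $H$. By Lemma 1 they equal those of $Y$. The $(2,1)$ equation is the transpose of the $(1,2)$ equation, so only the latter remains.

Matrix multiplication gives
$$X_{12}=\lambda\Big[x_1^{-1}(\epsilon_+v^{-1}+\epsilon_-)\,A\big(\tfrac vu\big)\,KF+x_0^{-1}(\epsilon_++\epsilon_-v)\,FK\,B\big(\tfrac1{uv}\big)\Big]q^{-H/2},$$
and $Y_{12}$ is the same expression with $v$ replaced by $v^{-1}$. Only the powers $v^{-1},1,v$ occur, so
$$\begin{aligned}
\frac{X_{12}-Y_{12}}{\lambda}=(v-v^{-1})\Big[&x_0^{-1}FK\Big(c\epsilon_-q^{-H/2}+\frac{d\epsilon_+}{qu}q^{H/2}\Big)\\
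&-x_1^{-1}\Big(a\epsilon_+q^{H/2}+\frac{b\epsilon_-}{qu}q^{-H/2}\Big)KF\Big]q^{-H/2}.
\end{aligned}$$
Since $q^{\pm H/2}F=q^{\mp1}Fq^{\pm H/2}$, the right side equals
$$\frac{v-v^{-1}}{qu}\Big[F\big(d\epsilon_+x_0^{-1}+c\epsilon_-x_1q^{1-H}\big)K-KF\big(a\epsilon_+x_0+b\epsilon_-x_1^{-1}q^{1-H}\big)\Big].$$
This vanishes by (2). ∎

## 6. Product formulas, limits and duals

**Proof of (i).** For $K=\kappa(H)$, relation (2) is the recurrence
$$\kappa(h-2)\,\big(ax_0+b\xi x_1^{-1}q^{1-h}\big)=\kappa(h)\,\big(dx_0^{-1}+c\xi x_1q^{1-h}\big). \tag{10}$$
Relation (3) is the same recurrence at $h+2$, multiplied by $q^{h+1}$. For the five types in the table, neither coefficient vanishes identically. So the ratio of two nonzero solutions is $2$-periodic.

For both ranges of $|q|$ we have $P(z)=(1+qz)P(q^2z)$. Hence $\kappa(h-2)/\kappa(h)$ equals
$$x_0^{-2}\,\frac{1+c\xi uq^{1-h}}{1+b\xi u^{-1}q^{1-h}},\qquad
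x_1^{2}\,\frac{1+d\xi^{-1}u^{-1}q^{h-1}}{1+a\xi^{-1}uq^{h-1}},\qquad
\frac{\xi x_1q^{1-h}}{x_0}\,\frac{1+\xi^{-1}u^{-1}q^{h-1}}{1+\xi u^{-1}q^{1-h}}$$
for $K^+_{b,c}$, $K^-_{a,d}$ and $K^0$, respectively. These are the ratios required by (10) for the types $(1,b,c,1)$, $(a,1,1,d)$ and $(1,1,1,1)$.

On the Verma module of highest weight $\mu$, write $H=\mu+\mathbf h$. The operator $\mathbf h$ has eigenvalues $0,-2,-4,\dots$, independent of $\mu$. The spectral shift by $q^{\mu/s}$ in [BT] is multiplication by $\omega=(q^{s_0\mu/s},q^{s_1\mu/s})$. Substitution gives the following exact identities, with $\mathbf h$ in place of $H$ on each right side:
$$x_0^{-\mu}\omega_0^{-H}K^+_{1,1}(\omega x)=K^+_{q^{-2\mu},1}(x),\qquad
x_0^{-\mu}\omega_0^{H}K^+_{1,1}(x/\omega)=K^+_{1,q^{-2\mu}}(x),$$
$$x_1^{\mu}\omega_1^{-H}K^-_{1,1}(x/\omega)=K^-_{1,q^{2\mu}}(x),\qquad
x_1^{\mu}\omega_1^{H}K^-_{1,1}(\omega x)=K^-_{q^{2\mu},1}(x).$$
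The left sides are the renormalized operators of [BT, §4.3.1]. Let $q^{-\mu}\to0$ in the first line and $q^\mu\to0$ in the second. Since $P(z)\to1$ as $z\to0$, the entrywise limits are the four oscillator K-operators. ∎

**Proof of (iv).** Substitute $\kappa(h)=q^{\gamma h}\bar\kappa(h)$ into (10) at the point $px$, and cancel $q^{\gamma(h-1)}$. The result is (10) for $\bar\kappa$ at $(qx_0,qx_1)$. This proves the dual intertwining relations.

Equation (6) is (4) at $(px,py)$. Equation (5) at $(px,py)$ reads
$$L(y/x)\,G\bar K(x)\,\bar L(p^2xy)\,g\bar M(y)=g\bar M(y)\,L\big(\tfrac1{p^2xy}\big)\,G\bar K(x)\,\bar L(x/y).$$
The product $Gg$ commutes with every factor. Writing $G=(Gg)g^{-1}$ and cancelling $Gg$ gives (7). ∎

The dual limits of [BT, §4.3.2] are the limits in (i) at the point $px$, multiplied by $q^{-\gamma\mathbf h}$. In the dual statements of [BT], the free parameters $\epsilon_\pm$ are renamed $\bar\epsilon_\pm$.

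**Remark (modules).** The coefficients in $t$ of $K^0(x)$ and of the R-factors involve only entire functions of $H_1,H_2$. So (4) acts on any tensor product $V\otimes W$ of weight modules, provided $K(y)$ has no pole at the weights of $W$ or their translates by $2\mathbb Z$.

For two Verma modules and generic $y$, divide each factor by its eigenvalue on the highest vector. The K-factors become rational in the spectral parameters by (10), and the R-factors become the usual rational R-matrices [RSV, §2.3]. Thus (4) also gives the Verma-module reflection equation of [RSV] as an identity of rational functions.
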